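# Variational multiscale estimators are ideally spatially adaptive

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiscale Nemirovski–Dantzig estimator (MIND) minimizes $\|D^kg\|_{L^r}$ among all functions whose residuals pass a family of local tests. We prove that, at every point simultaneously, it attains the best local polynomial bias–variance trade-off, with the usual logarithm in the variance. This holds for dyadic cubes in every dimension, for all intervals in dimension one, and for total variation in the plane. With the quadratic penalty, periodic MIND with dyadic cubes is therefore minimax up to logarithms over $B^s_{p,\infty}$ in $L^q$ for all $p,q\in[1,\infty]$ and $d/p<s<2k+1$. We also prove that it saturates exactly at order $2k+1$.

## 1. Previous results

Nemirovski [11] introduced these estimators and obtained near-minimax rates on the Sobolev ball that matches the penalty.

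Grasmair, Li and Munk [8] proved adaptation for $r=2$. For $d=1$ and $q\le 4k+2$ they obtained minimax $L^q$ rates, up to logarithms, when
$$(s,p)\in\big([1,k]\times\{\infty\}\big)\cup\big((\{k\}\cup[k+1,2k])\times[2,\infty]\big).$$
For $d\ge2$ they treated $s=k$. They left open adaptation in higher dimensions, the gap $k<s<k+1$, non-periodic functions, and the spatially inhomogeneous case $p<2$. They suspected that the quadratic penalty was responsible for their suboptimal rates when $p<2$.

Del Álamo, Li and Munk [1] proved near-minimax rates over bounded $BV$ functions for the total variation penalty. Both [1] and [8] observe spatial adaptivity in simulations with dyadic cubes, but their theorems concern global losses. See [9] for a survey.

Local guarantees are known for related procedures:

- With orthonormal wavelet tests and a diagonal penalty, the problem reduces to soft thresholding [4].
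- In one dimension, Davies, Kovac and Meise [3] obtain local rates from shape regularization. Their bounds for smoothness regularization involve a global norm of the signal.
- For least squares with a first-order total variation penalty, there are pointwise bounds that depend on a tuning parameter [2, 14].

We show that MIND satisfies the same type of pointwise oracle inequality as explicit local bandwidth selection [7, 10]. For dyadic cubes this settles the four questions from [8] listed above. In particular, the quadratic penalty is no obstacle when $p<2$.

## 2. Setting and results

Let $\Omega=[0,1)^d$, with or without periodic identification. Let $n=N^d$ and $\Gamma=\{0,1/N,\dots,1-1/N\}^d$. The *cell* of $x\in\Gamma$ is $x+[0,1/N)^d$. The noise variables $\xi(x)$, $x\in\Gamma$, are independent and satisfy $\mathbb E e^{t\xi(x)}\le e^{\sigma^2t^2/2}$. The signal $f$ is bounded and measurable. We use two models.

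- *Sampling model:* $\mu=n^{-1}\sum_{x\in\Gamma}\delta_x$, and $y=f+\xi$ on $\Gamma$.
- *Pixel model:* $N$ is a power of two, $\mu$ is Lebesgue measure, and on the cell of $x$ the function $y$ equals the cell average of $f$ plus $\xi(x)$. This includes white noise observed on cells.

Fix a family of *test sets*, discarding those of $\mu$-measure zero. For $V\subset\Omega$, an integer $k\ge1$ and $1\le r<\infty$, put
$$[u]_V=\sup_{\text{test sets }I\subset V}\mu(I)^{-1/2}\Big|\int_Iu\,d\mu\Big|,\qquad J_V(g)=\int_V|D^kg|^r .$$
We omit the subscript when $V=\Omega$. Here $|D^kg|$ is the Euclidean norm of the full derivative tensor. For $r=1$, $D^kg$ may be a measure. In the sampling model, $g$ is required to be continuous.

Given a threshold $\gamma>0$, let $\varepsilon=\gamma/\sqrt n$. The estimator is any
$$\hat f\in\operatorname{argmin}\{J(g):[g-y]\le\varepsilon\}.\tag{1}$$
In the sampling model with $r=2$ this is the estimator of [8], without their mean-zero normalization. We treat three cases.

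- **(A)** Sampling model, periodic or not. The test sets are the half-open dyadic cubes, and $k>d/r$ or $d=k=r=1$.
- **(B)** Non-periodic sampling model with $d=1$. The test sets are all intervals, and $k,r$ are arbitrary.
- **(C)** Periodic pixel model with $d=2$ and $k=r=1$. The test sets are the dyadic squares of side at least $1/N$, as in [1, Example 1].

Minimizers exist by the direct method, or by piecewise linear interpolation if $d=k=r=1$.

Let $W(x,h)=\{x'\in\Omega:|x'-x|_\infty<h\}$, using the torus distance in the periodic case. Define
$$\omega_m(x,h)=\inf_{\deg P<m}\ \sup_{W(x,h)}|f-P|.$$

**Theorem 1 (pointwise oracle inequality).** *Assume (A), (B) or (C), and let $0<\theta<1$. There are $C,N_0$, depending only on $d,k,r,\theta$, with the following property. Suppose that*
$$N\ge N_0,\qquad \sup|f|\le\gamma,\qquad [y-f]\le\theta\varepsilon.\tag{2}$$
*Then every minimizer satisfies, for all $x$ and all $0<h\le1/4$,*
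$$|\hat f(x)-f(x)|\le C\Big(\omega_m(x,h)+\frac{\gamma}{\sqrt{nh^d}}\Big)\tag{3}$$
*with $m=k$. If $r=2$, then (3) holds with $m=2k+1$, provided in the non-periodic case that $h\le\operatorname{dist}(x,\partial\Omega)$. In case (C), $x$ ranges over the Lebesgue points of $\hat f$.*

The theorem is deterministic and assumes no smoothness of $f$. For its statistical consequences we take
$$\sigma\sqrt{C_0\log n}\le\gamma\le(\log n)^{O(1)},\qquad C_0>3\text{ in (A), (C)},\quad C_0>5\text{ in (B)}.\tag{4}$$
This covers the universal thresholds of [8]. Up to $\mu$-null sets there are at most $2n$ test sets in (A) and (C), and at most $n^2$ in (B). By a union bound, there are $\theta<1$ and $c>0$ such that (2) fails with probability $O(n^{-1/2-c})$, uniformly over any uniformly bounded class of signals.

**Theorem 2 (adaptation).** *Assume (A), (B) or (C), and (4). Put $m=2k+1$ in the periodic case with $r=2$, and $m=k$ otherwise. Let $p,q\in[1,\infty]$. Let $\mathcal F$ be a ball in $B^s_{p,\infty}$ with $d/p<s<m$, or a ball in $W^{m,p}$ with $s=m>d/p$. Set*
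$$q_*=\frac{p(2s+d)}d,\qquad \vartheta=\min\Big\{\frac s{2s+d},\ \frac{s-d/p+d/q}{2s+d-2d/p}\Big\}.$$
*Then every measurable choice of $\hat f$ satisfies, for large $n$,*
$$\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_{L^q}\le C(\gamma^2/n)^{\vartheta},$$
*with an extra factor $(\log n)^{1/q}$ if $q=q_*$.*

For Gaussian noise, the minimax risk is at least $cn^{-\vartheta}$ if $q<q_*$ and at least $c(\log n/n)^\vartheta$ if $q\ge q_*$ [6, 12]. Theorem 2 is thus optimal up to logarithms. With $\gamma\asymp\sqrt{\log n}$, it gives the exact minimax order whenever $q>q_*$ or $q=\infty$. Its range includes $p<2=q$, where linear estimators lose a power of $n$ [5].

**Theorem 3 (exact saturation).** *Assume the periodic case of (A), $r=2$, and (4). Let $s=2k+1$. For every nonconstant $f\in C^s(\mathbb T^d)$ there are $c,C>0$ such that, for large $n$, on the event (2),*
$$c(\gamma^2/n)^{s/(2s+d)}\le\|\hat f-f\|_{L^1}\le\|\hat f-f\|_{L^\infty}\le C(\gamma^2/n)^{s/(2s+d)}.$$

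The main step is a local energy estimate, in the style of Caccioppoli inequalities in elliptic regularity. The usual test function, a cutoff times the error, can violate the constraints at every scale. We construct a smooth correction that restores all of them at a controlled cost.

## 3. Preliminary lemmas

Write $\rho=\hat f-y$. For $x\in\Gamma$, let $Sg(x)$ be the $\mu$-average of $g$ over the cell of $x$. Each cell agrees $\mu$-a.e. with a test set, so $|S\rho|\le\gamma$.

Fix smooth bumps $\chi_x$, $x\in\Gamma$, with disjoint supports and $|D^k\chi_x|\le CN^k$. We require that $\chi_x$ is supported within distance $1/N$ of $x$ and that $S\chi_x=1_{\{x\}}$.

The first lemma is a local form of Nemirovski's interpolation inequality.

**Lemma 4.** *If $K$ is large enough, every cube $B$ of side $\ell\ge K/N$ satisfies*
$$\sum_{j<k}\ell^{j-d/r}\|D^jv\|_{L^r(B)}+\ell^{-d/2}\|v\|_{L^2(B,\mu)}\le C\big(\ell^{-d/2}[v]_B+\ell^{k-d/r}J_B(v)^{1/r}\big).$$
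*In the sampling model, the right side also bounds $\sup_B|v|$.*

*Proof.* By the Sobolev–Poincaré inequality, there is a polynomial $\pi$ of degree less than $k$ such that all the quantities to be bounded, evaluated at $v-\pi$, are at most $C\ell^{k-d/r}J_B(v)^{1/r}$. In (C) this uses $BV\subset L^2$.

By Markov's inequality for polynomials, $B$ contains a test cube of side at least $c\ell$ on which $\pi$ has constant sign and $|\pi|\ge\frac12\sup_B|\pi|$. Hence
$$\sup_B|\pi|\le C\ell^{-d/2}[\pi]_B\le C\ell^{-d/2}\big([v]_B+\|v-\pi\|_{L^2(B,\mu)}\big).$$
Markov's inequality also bounds the derivatives of $\pi$. ∎

A test set $I$ is *active* if $|\int_I\rho\,d\mu|=\varepsilon\mu(I)^{1/2}$. Let $\operatorname{sg}(I)$ be the sign of this integral. A function $w$ in the domain of $J$ is *inward* if $\operatorname{sg}(I)\int_Iw\,d\mu\ge0$ for every active $I$.

**Lemma 5.** *(i) If $w$ is inward, then $J(\hat f-w)\ge J(\hat f)$.*

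*(ii) If $J_V(v)\le J_V(v-w)<\infty$ and $0<\Phi\le1$, then*
$$\int_V\Phi|D^kv|^r\le\int_V\Phi^{1-r}|\Phi D^kv-D^kw|^r.$$

*Proof.* There are finitely many distinct constraints, so $\hat f-tw$ is feasible for small $t>0$. Minimality and convexity give (i). For (ii), apply convexity to
$$D^k(v-w)=(1-\Phi)D^kv+\Phi\,(D^kv-\Phi^{-1}D^kw).\qquad∎$$

The next lemma smooths a function while essentially only shrinking its test statistics.

**Lemma 6.** *For each $\tau>0$ there are $K,C$ with the following property. Let $B$ be a dyadic cube of side $\ell\ge K/N$ and let $\zeta\in L^2(B,\mu)$. There is a smooth $\tilde\zeta_B$, compactly supported in the interior of $B$, with*
$$\int_B(\zeta-\tilde\zeta_B)\,d\mu=0,\qquad |D^k\tilde\zeta_B|\le C[\zeta]_B\,\ell^{-k-d/2}.$$
*Moreover, for each test set $I\subset B$ there is $\kappa_I\in[0,1]$, equal to zero if $\mu(I)\ge\tau^2\mu(B)$, such that*
$$\Big|\int_I(\zeta-\tilde\zeta_B)\,d\mu-\kappa_I\int_I\zeta\,d\mu\Big|\le\tau[\zeta]_B\,\mu(I)^{1/2}.\tag{5}$$

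*Proof.* Normalize $[\zeta]_B=1$ and fix a large integer $L$. Let $E_j$ denote $\mu$-averaging over the dyadic subcubes of $B$ of generation $j$, and let $q_j=2^{-jd}\ell^d$. For large $K$ and $j\le 2L$, these subcubes are test sets with $\mu$-measure between $q_j/2$ and $2q_j$. Therefore
$$|E_j\zeta|\le2q_j^{-1/2},\qquad \Big|\int_I(\zeta-E_j\zeta)\,d\mu\Big|\le Cq_j^{1/2}.$$
The second bound holds because $I$ partly covers at most two subcubes, and its intersections with them are test sets.

Define
$$\bar\zeta=\frac1L\sum_{j=L}^{2L-1}E_j\zeta,\qquad \kappa_I=\frac1L\#\{L\le j<2L:q_j>\mu(I)\}.$$
Use the first bound when $q_j>\mu(I)$ and the second otherwise. Summing two geometric series gives
$$\Big|\int_I(\zeta-\bar\zeta)\,d\mu-\kappa_I\int_I\zeta\,d\mu\Big|\le\frac CL\mu(I)^{1/2}.$$
Choose $L$ with $C/L\le\tau/2$ and $2^{1-Ld}\le\tau^2$.

On each subcube of generation $2L$, multiply the constant $\bar\zeta$ by a smooth compactly supported cutoff. Take the cutoff constant outside a thin boundary collar, with $\mu$-average one. If the collar is thin enough and $K$ is then large enough, the resulting function satisfies $\|\tilde\zeta_B-\bar\zeta\|_{L^2(\mu)}\le\tau/2$. All the assertions follow. ∎

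In case (C), the following lemma replaces the missing embedding into $L^\infty$.

**Lemma 7.** *Assume (C). Let $Q=W(x_0,h)$, let $v=\hat f-\mathrm{const}$, and let $A,\eta,e>0$. Suppose that $J_Q(v)+\|v\|_{L^2(Q)}\le Ae$ and that*
$$\operatorname{sg}(I)\int_Iv\ge\eta e|I|^{1/2}\quad\text{for every active }I\subset Q.$$
*Then $|v|\le C(A,\eta)\,e/h$ a.e. on $W(x_0,h/4)$.*

*Proof.* Rescale so that $Q=(-1,1)^2$ and $e=1$. Let $\alpha>0$ be small in terms of $A,\eta$, and put $E_t=\{|v|>t\}\cap Q$. The coarea formula gives
$$\int_0^\infty\big(\operatorname{Per}(E_t;Q)+t|E_t|\big)\,dt\le A+A^2.$$
Hence some $t\in[1/\alpha,C(A,\alpha)]$ satisfies $t\operatorname{Per}(E_t;Q)+t^2|E_t|\le\alpha^4$. Choose a dyadic scale $\ell\in[\alpha/(2t),\alpha/t]$. Then $|E_t|^{1/2}\le2\alpha\ell$. Let $v_t$ be the truncation of $v$ to $[-t,t]$ and put $u=v-v_t$, so that $\|u\|_{L^1(Q)}\le2A\alpha\ell$.

Mark each dyadic square of side $\ell$ in $Q$ that contains an active square. On a marked square $\int v^2\ge\eta^2$, so at most $A^2/\eta^2$ squares are marked.

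For $i=1,2$, let $Z_i$ consist of the projections of the marked squares on the $i$th axis, together with the points over which the section of $E_t$ has positive length. By slicing,
$$|Z_i|\le A^2\ell/\eta^2+\operatorname{Per}(E_t;Q)+|E_t|\le1/8.$$
So there are Lipschitz functions $0\le\phi_i\le1$, equal to one on $[-\frac14,\frac14]$ and zero outside $[-\frac12,\frac12]$, with $\phi_i'=0$ a.e. on $Z_i$. The product $\phi(x)=\phi_1(x_1)\phi_2(x_2)$ is constant on each marked square, and $u\nabla\phi=0$ a.e.

For each dyadic square $B$ of side $\ell$, take a rescaled fixed bump $\psi_B$ in $B$ with average one. Put
$$w=\phi u-\psi,\qquad \psi=\sum_B\Big(\ell^{-2}\int_B\phi u\Big)\psi_B.$$
Then $\int_Iw=0$ for every active $I$ that is not inside a marked square. If $I$ is active and lies in a marked square $B$, then
$$\operatorname{sg}(I)\int_Iw\ge\phi|_B\,\big(\eta-t\ell-C\ell^{-1}\|u\|_{L^1(Q)}\big)|I|^{1/2}\ge0.$$
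Thus $w$ is inward.

We have $v-w=v_t+(1-\phi)u+\psi$, and $|Dv|=|Dv_t|+|Du|$ by the coarea formula. Lemma 5(i) and the Sobolev inequality give
$$\int\phi|Du|\le\|D\psi\|_1\le C\ell^{-1}\|\phi u\|_1\le C\ell^{-1}|E_t|^{1/2}\|\phi u\|_2\le C\alpha\int\phi|Du|.$$
Hence $D(\phi u)=\phi Du=0$, and so $\phi u=0$. ∎

From now on $K$ is a large constant and $\ell_0$ is the dyadic number in $[K/N,2K/N)$. Dyadic cubes of side $\ell_0$ are called *minimal*. Note that $\gamma\asymp\varepsilon\ell_0^{-d/2}$.

**Lemma 8.** *For arbitrary data, let $T=\gamma+\max|y|$. For large $N$, we have $\|\hat f\|_\infty\le CT$ and $J_B(\hat f)\le CT^r\ell_0^{d-kr}$ for every minimal $B$.*

*Proof.* Fix $x_0$ and a large constant $\Lambda$, and assume $\Lambda\ell_0\le1$. Let
$$\phi(x)=\big(1+|x-x_0|^2/(\Lambda\ell_0)^2\big)^{-d}.$$
In the periodic case, periodize $\phi$ and divide by its maximum. Then $\phi(x_0)\ge c$ and $|D^j\phi|\le C(\Lambda\ell_0)^{-j}\phi$. With $\phi_B=\sup_B\phi$, the sum over minimal cubes satisfies $\sum_B\phi_B\le C\Lambda^d$.

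The function $w=\phi\hat f-\sum_xS(\phi\hat f)(x)\chi_x$ has $Sw=0$, so it is inward. Since $|S\hat f|\le T$, we have $[\hat f]_B\le CT\ell_0^{d/2}$ and
$$|S(\phi\hat f)|\le C\phi_B\big(T+\Lambda^{-1}\ell_0^{-d/2}\|\hat f\|_{L^2(B,\mu)}\big)\quad\text{on }B\cap\Gamma.$$
Lemma 5 with $\Phi=\phi$, the Leibniz rule and Lemma 4 now give
$$\sum_B\phi_BJ_B(\hat f)\le C\sum_B\phi_B\big(\Lambda^{-r}J_B(\hat f)+T^r\ell_0^{d-kr}\big),$$
with $C$ independent of $\Lambda$. Absorb the first term on the right. This proves the energy bound on the cube containing $x_0$.

The uniform bound follows from Lemma 4 in the sampling model. In (C) it follows from Lemmas 4 and 7 with $h=1/(4N)$ and $e=T/N$, since $Q$ then contains no test square. ∎

## 4. The local energy estimate

Assume (2), so that $\max|y|\le2\gamma$. Put $\theta_1=(1+\theta)/2$ and $b=r(k+d/2)$. Let $8\ell_0\le h\le1/8$ and $V=W(x_0,2h)$. Let $P$ be a polynomial with
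$$\sup_V|P|\le2\gamma,\qquad [y-P]_V\le\theta_1\varepsilon.\tag{6}$$
We define a comparison function $G$ in two situations.

*First situation: $\deg P<k$.* Put $G=P$.

*Second situation: $r=2$, $\deg P\le2k$, and $V$ is a full cube.* Here we are in the sampling model with $2k>d$, and $\Delta^kP$ is constant. Put
$$G(x)=P(x)+(\Delta^kP)N^{-2k}\sum_{j\in\mathbb Z^d\setminus\{0\}}\frac{e^{2\pi iNj\cdot x}-1}{(-4\pi^2|j|^2)^k}.$$
The series converges uniformly and locally in $H^k$. We have $G=P$ on the grid, and Poisson summation gives $\Delta^kG=(\Delta^kP)\mu$ in $V$. Thus $\int D^kG\cdot D^kw=0$ whenever $w\in H^k$ is compactly supported in $V$ and $\int w\,d\mu=0$.

In both situations, Markov's inequality $|D^jP|\le C\gamma h^{-j}$ gives
$$|G-P|\le C\varepsilon h^{-d/2},\qquad J_B(G)\le C\gamma^r\ell_0^{d-kr}\quad\text{for minimal }B\subset V.\tag{7}$$

**Proposition 9.** *The function $v=\hat f-G$ satisfies $J_{W(x_0,h/2)}(v)\le C\varepsilon^rh^{d-b}$.*

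*Proof.* We choose constants in this order: $\tau$ small, $K$ large, $M$ large, $\delta$ small. Constants denoted by $C$ never depend on $M$ or $\delta$.

Put $z=y-P$. Then $v=\rho+z$ holds $\mu$-a.e. in $V$, so $[v]_V\le2\varepsilon$. For a dyadic cube $B\subset V$ of side $\ell_B\ge\ell_0$, define $\nu(B)=\varepsilon^r\ell_B^{d-b}$. Lemma 4 gives, for $1\le j\le k$,
$$\ell_B^{-j}\|D^{k-j}v\|_{L^r(B)}\le C\big(\nu(B)+J_B(v)\big)^{1/r},\qquad \|v\|_{L^2(B,\mu)}\le C\varepsilon\Big(1+\frac{J_B(v)}{\nu(B)}\Big)^{1/r}.\tag{8}$$
By Lemma 8 and (7),
$$|v|\le C\gamma\ \text{ on }V,\qquad J_B(v)\le C\nu(B)\ \text{ for minimal }B\subset V.\tag{9}$$

**Step 1: a weight and a partition.** Fix an integer $a\ge\max(b,k+1)$ and define
$$\beta(x)=\prod_{i=1}^d\Big(1-\frac{(x_i-x_{0,i})^2}{h^2}\Big)_+,\qquad \phi=\beta^a,\qquad \Phi=\max(\beta,\ell_0/h)^a,\qquad \lambda=\delta h\beta.$$
The function $\lambda$ is $C\delta$-Lipschitz. For $1\le j\le k$,
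$$|D^j\phi|\le C(\delta/\lambda)^j\phi\ \text{ where }\lambda>0,\qquad |D^j\phi|\le C\ell_0^{-j}\Phi\ \text{ everywhere}.\tag{10}$$

Consider the maximal dyadic cubes $B$ such that either $\ell_B=\ell_0$ or $\ell_0<\ell_B\le\inf_B\lambda$. Let $\mathcal W$ consist of those that meet $W(x_0,3h/2)$, and let $V'\subset V$ be their union.

By maximality, $\lambda\le3\ell_B$ within distance $1/N$ of each $B\in\mathcal W$. On that neighbourhood $\Phi$ varies by a bounded factor. On non-minimal cubes $\Phi=\phi$. Write $\phi_B=\sup_B\Phi$. Since $\phi_B\le(3\ell_B/(\delta h))^b$ for $B\in\mathcal W$,
$$\sum_{B\in\mathcal W}\phi_B\nu(B)\le C\delta^{-b}\varepsilon^rh^{d-b}.$$

In case (B), put $\mathcal P=\mathcal W$. In cases (A) and (C), refine each cube of $\mathcal W$ by a stopping rule. Starting at generation $j=0$, split a cube $Q$ of generation $j$ into its children whenever
$$\ell_Q>\ell_0\quad\text{and}\quad\|v\|_{L^2(Q,\mu)}>2^jM\varepsilon.$$
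Let $\mathcal P$ be the resulting partition of $V'$.

By (8), each split cube satisfies $\nu(Q)\le C(2^jM)^{-r}J_Q(v)$. The split cubes of one generation are disjoint. Summing over generations and writing $\mathcal E=\int_{V'}\Phi|D^kv|^r$, we obtain in all three cases
$$\sum_{B\in\mathcal P}\phi_B\nu(B)\le C\delta^{-b}\varepsilon^rh^{d-b}+CM^{-r}\mathcal E.\tag{11}$$

On a non-minimal $B\in\mathcal P$ of generation $j$, (10) gives $|\phi/\phi_B-1|\le C\delta2^{-j}$. In cases (A) and (C), the stopping rule therefore yields
$$\|(\phi/\phi_B-1)v\|_{L^2(B,\mu)}\le CM\delta\varepsilon\le\tau\varepsilon.\tag{12}$$

**Step 2: the test function.** In Steps 3 and 4 we choose $w_0\in L^2(\mu)$, vanishing outside $W(x_0,h+2/N)$, such that $\zeta=\phi v-w_0$ satisfies, for $B\in\mathcal P$,
$$[\zeta]_B\le3\phi_B\varepsilon\ \text{ if $B$ is non-minimal},\qquad |\zeta|\le C\phi_B\gamma\ \text{ on $B$ if $B$ is minimal}.\tag{13}$$
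For non-minimal $B$, take $\tilde\zeta_B$ from Lemma 6. For minimal $B$, put $\tilde\zeta_B=\sum_{x\in B\cap\Gamma}S\zeta(x)\chi_x$. Define
$$\tilde\zeta=\sum_{B\in\mathcal P}\tilde\zeta_B,\qquad w=\phi v-\tilde\zeta.$$
Then $w$ vanishes outside $W(x_0,5h/4)$, and $w=w_0+(\zeta-\tilde\zeta)$ holds $\mu$-a.e. The function $\zeta-\tilde\zeta$ has $\mu$-integral zero on each $B\in\mathcal P$ and on each test set inside a minimal $B$. We next show that $w$ is inward.

**Step 3: cases (A) and (C).** Put $w_0=0$ on minimal cubes. On a non-minimal $B$, put $w_0=\phi_B(\rho-\bar\rho_B)$, where $\bar\rho_B$ is the $\mu$-average of $\rho$ on $B$. There,
$$\zeta/\phi_B=z+\bar\rho_B+(\phi/\phi_B-1)v.$$
For a test cube $I\subset B$, let $t=(\mu(I)/\mu(B))^{1/2}$. By (6), feasibility of $\hat f$, and (12),
$$\Big|\int_I\zeta\,d\mu\Big|\le(\theta_1+t+\tau)\,\phi_B\varepsilon\mu(I)^{1/2}.$$
Together with (9), this proves (13).

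We have $\int_Bw\,d\mu=0$ for every $B\in\mathcal P$. Dyadic cubes are nested or disjoint, so $\int_Iw\,d\mu=0$ unless $I$ is strictly contained in a non-minimal $B$. In that case $t\le3/4$, because $K$ is large. If such an $I$ is active, (5) gives
$$\frac{\operatorname{sg}(I)\int_Iw\,d\mu}{\phi_B\varepsilon\mu(I)^{1/2}}\ge1-t-3\tau-\kappa_I(\theta_1+t+\tau).$$
If $t\ge\tau$, then $\kappa_I=0$ and the right side is at least $\frac14-3\tau$. If $t<\tau$, it is at least $1-\theta_1-6\tau$. So $w$ is inward for small $\tau$.

**Step 4: case (B).** Apart from the second bound in (13), the constants in this step are independent of $\tau$ and $K$.

On $\bar\Gamma=\Gamma\cup\{1\}$, let $R(x)=\int_{[0,x)}\rho\,d\mu$. The constraint says $|R(x)-R(x')|\le\varepsilon|x-x'|^{1/2}$. We regularize $R$ by a sup-convolution:
$$\tilde R(x)=\max_{x'\in\bar\Gamma}\Big(R(x')-\varepsilon\sqrt{|x-x'|+\lambda(x)}\Big)+\tfrac34\varepsilon\sqrt{\lambda(x)},\qquad U=R-\tilde R.$$
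The maximum lies between $R(x)-\varepsilon\sqrt{\lambda(x)}$ and $R(x)$, so $|U|\le\varepsilon\sqrt\lambda$. Differentiating the square roots gives
$$|\tilde R(x)-\tilde R(x')|\le\big(\tfrac12+C\delta\big)\frac{\varepsilon|x-x'|}{\sqrt{\lambda(x)}}\qquad\text{if }0<|x-x'|\le\lambda(x).\tag{14}$$

Write $\partial g(x)=N(g(x+1/N)-g(x))$ and put $w_0=\partial(\phi U)$. Then
$$\zeta=\phi z+g,\qquad g=\phi\,\partial\tilde R-(\partial\phi)\,U(\cdot+1/N).$$
On non-minimal intervals, (10) and (14) give $|g|\le\phi\varepsilon/\sqrt\lambda$. Also, let $I$ be an interval within distance $\lambda(x)$ of a point $x$. Summation by parts, (6) and (10) give
$$\Big|\int_I\phi z\,d\mu\Big|\le(\theta_1+C\delta)\,\phi(x)\varepsilon\mu(I)^{1/2}.\tag{15}$$
These two estimates prove the first bound in (13). The second follows from (9) and from $|U|\le\varepsilon\sqrt{3\ell_0}$ near minimal intervals.

Up to a constant, the primitive of $w$ is $F=\phi U+E$, where $E(x)=\int_{[0,x)}(\zeta-\tilde\zeta)\,d\mu$. Only the interval of $\mathcal P$ containing $x$ contributes to $E(x)$, and only if it is non-minimal. By Lemma 6,
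$$|E|\le C\tau\,\phi\,\varepsilon\sqrt\lambda.\tag{16}$$

An active interval $I$ corresponds to endpoints $x_\pm\in\bar\Gamma$ with $R(x_+)-R(x_-)=\varepsilon\sqrt D$, where $D=|x_+-x_-|$. We must show that $F(x_+)\ge F(x_-)$. Let $x_*$ be an endpoint at which $\lambda$ is largest, and put $\lambda_*=\lambda(x_*)$.

*Long intervals: $D>\lambda_*$.* Let $x'\in\bar\Gamma$ and $u=|x'-x_+|$. The constraint between $x'$ and $x_-$, and concavity of the square root, give
$$R(x')-R(x_+)\le\varepsilon\big(\sqrt{D+u}-\sqrt D\big)\le\varepsilon\big(\sqrt{\lambda(x_+)+u}-\sqrt{\lambda(x_+)}\big).$$
Hence $U(x_+)=\frac14\varepsilon\sqrt{\lambda(x_+)}$. Taking $x'=x_+$ in the definition of $\tilde R(x_-)$ gives
$$U(x_-)\le\varepsilon\big(\sqrt{D+\lambda(x_-)}-\sqrt D\big)-\tfrac34\varepsilon\sqrt{\lambda(x_-)}\le-\tfrac14\varepsilon\sqrt{\lambda(x_-)}.$$
By (16), $F(x_+)\ge0\ge F(x_-)$.

*Short intervals: $t=\sqrt{D/\lambda_*}\le1$.* We measure increments from $x_-$ to $x_+$ in units of $\phi(x_*)\varepsilon\sqrt D$. On $I$ we have $|\phi/\phi(x_*)-1|\le C\delta t^2$. By (14), the increment of $\phi U$ is therefore at least $1-t/2-C\delta$.

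If $t\ge\sqrt\tau$, then (16) bounds the increment of $E$ in absolute value by $C\sqrt\tau$, which suffices.

If $t<\sqrt\tau$, then $I$ meets at most two intervals of $\mathcal P$, since each one it meets has length at least $\lambda_*/4$. Let $I_1,I_2$ be the two pieces of $I$, one possibly empty. By (5) and the bound on $g$, up to an error of $C(\tau+t)$ units the increment of $E$ is
$$\pm\Big(\kappa_1\int_{I_1}\phi z\,d\mu+\kappa_2\int_{I_2}\phi z\,d\mu\Big),\qquad\kappa_1,\kappa_2\in[0,1].$$
Here $\kappa_i=0$ for a piece in a minimal interval. The bracket is a convex combination of zero and the integrals of $\phi z$ over $I_1$, $I_2$ and $I$. By (15), it is at most $\theta_1+C\delta$ units in absolute value. The increment of $F$ is thus at least $1-\theta_1-C\sqrt\tau-C\delta>0$.

So $w$ is inward. If $V$ is a full interval, then also $\int w\,d\mu=(\phi U)(1)-(\phi U)(0)=0$.

**Step 5: the energy.** By Lemma 5(i) and the choice of $G$,
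$$J_{V'}(v-w)-J_{V'}(v)=J(\hat f-w)-J(\hat f)\ge0.$$
Apply Lemma 5(ii), and write
$$\Phi D^kv-D^kw=(\Phi-\phi)D^kv-\big(D^k(\phi v)-\phi D^kv\big)+D^k\tilde\zeta.$$

On a non-minimal $B$, the first term vanishes. By (8) and (10), the second contributes at most $C\delta^r\phi_B(\nu(B)+J_B(v))$. On a minimal $B$, the first two terms contribute at most $C\phi_B\nu(B)$, by (8)–(10).

For the third term, (13) gives $|D^k\tilde\zeta_B|\le C\phi_B\varepsilon\ell_B^{-k-d/2}$ for every $B\in\mathcal P$. Each point lies in the support of at most two of the $\tilde\zeta_B$, and $\Phi\asymp\phi_B$ on the support of $\tilde\zeta_B$. So this term contributes at most $C\sum_B\phi_B\nu(B)$.

Combining these bounds with (11) yields
$$\mathcal E\le C(\delta^r+M^{-r})\,\mathcal E+C\delta^{-b}\varepsilon^rh^{d-b}.$$
For $M$ large and then $\delta$ small, the first term can be absorbed. Since $\Phi\ge c$ on $W(x_0,h/2)$, the proposition follows. ∎

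## 5. Proofs of the theorems

**Proof of Theorem 1.** Put $H=\omega_m(x,h)+\varepsilon h^{-d/2}$. Choose $P$ of degree less than $m$ with $|f-P|\le H$ on $W(x,h)$. Define $h_1$ by $\varepsilon h_1^{-d/2}=C_1H$, where $C_1$ is a large constant. Then $2h_1\le h$.

If $h_1<8\ell_0$, then $\gamma\le CH$, and Lemma 8 proves (3).

Otherwise $H\le\gamma$, so $|P|\le2\gamma$ on $V=W(x,2h_1)$. Moreover,
$$[f-P]_V\le H\mu(V)^{1/2}\le5^{d/2}\varepsilon/C_1\le(\theta_1-\theta)\varepsilon.$$
Thus (6) holds, and Proposition 9 applies with centre $x$ and radius $h_1$.

In the sampling model, apply Lemma 4 to the dyadic cube containing $x$ with side in $[h_1/4,h_1/2)$. This gives $|v(x)|\le C\varepsilon h_1^{-d/2}$.

In case (C), let $Q=W(x,h_1/2)$. Proposition 9 and Lemma 4 give $J_Q(v)+\|v\|_{L^2(Q)}\le C\varepsilon$. Lemma 7 applies with $e=\varepsilon$ and $\eta=1-\theta_1$, and gives the same bound on $|v(x)|$.

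In either case, (7) yields $|\hat f(x)-f(x)|\le|v(x)|+|G(x)-P(x)|+H\le CH$. ∎

**Proof of Theorem 2.** We integrate (3), following the standard argument for local bandwidth selection [7, 10]. The class $\mathcal F$ is uniformly bounded and satisfies
$$\|\omega_m(\cdot,h)\|_{L^p}\le Ch^s.\tag{17}$$
For $d/p<s<m$, this is the characterization of Besov spaces by local oscillations [13, §3.5.1]. For $W^{m,p}$ it follows from $\omega_m(x,h)\le Ch^{m-d/p}\|D^mf\|_{L^p(W(x,h))}$.

We have $\omega_m(x,h/2)\le\omega_m(x',h)$ for $x'\in W(x,h/2)$. So (17) also gives $\sup_x\omega_m(x,h/2)\le Ch^{s-d/p}$.

Let $u=\hat f-f$ and work on the event (2). Optimizing over $h$ in (3) gives
$$\|u\|_\infty\le t_1:=C\varepsilon^{2(s-d/p)/(2s+d-2d/p)}.$$
This settles the case $p=\infty$. For $p<\infty$, (3), (17) and Chebyshev's inequality give
$$\big|\{|u|>C\varepsilon h^{-d/2}\}\big|\le C'(h^{s+d/2}/\varepsilon)^p.$$
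With $t_0=\varepsilon^{2s/(2s+d)}$, this says that $|\{|u|>t\}|\le C(t_0/t)^{q_*}$ for $t\ge t_0$. Hence, for $q<\infty$,
$$\|u\|_q^q\le t_0^q+Ct_0^{q_*}\int_{t_0}^{t_1}t^{q-q_*-1}\,dt.$$
The right side is $O(t_0^q)$ if $q<q_*$, is $O(t_0^q\log n)$ if $q=q_*$, and is $O(t_0^{q_*}t_1^{q-q_*})$ if $q>q_*$. These are the stated rates.

Off the event (2), Lemma 8 gives $\|u\|_\infty\le C(\gamma+\max|\xi|)$. Every fixed moment of this bound is polylogarithmic in $n$, and the event has probability $O(n^{-1/2-c})$. By Hölder's inequality it contributes $o(n^{-1/2})$ to the risk. ∎

**Proof of Theorem 3.** The upper bound follows from Theorem 1 and Taylor's formula. For the lower bound, let $u=\hat f-f$. Constants may now depend on $f$.

Choose a dyadic $h$ comparable to a small multiple of $\varepsilon^{2/(2s+d)}$. Then $Nh\to\infty$ and $\varepsilon h^{-d/2}\asymp h^s$. Let $Q$ be a dyadic cube of side $h$ with centre $x_Q$. The Taylor polynomial $P$ of $f$ of degree $2k$ at $x_Q$ satisfies (6) with $2h$ in place of $h$. Moreover,
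$$\|D^k(f-P)\|_{L^2(Q)}\le Ch^{k+1+d/2},\qquad\|D^k(G-P)\|_{L^2(Q)}\le CN^{-k}\le C\varepsilon.$$
Proposition 9 therefore gives
$$\|D^ku\|_{L^2(Q)}\le C\varepsilon h^{-k}.\tag{18}$$

Since $f$ is periodic and nonconstant, $\Delta^kf$ is nonconstant. So for some $i$ there is a fixed cube $Q_0$ on which $|\partial_i\Delta^kf|\ge c$. We claim that
$$\|u\|_{L^1(Q)}\ge ch^{s+d}\quad\text{for every dyadic }Q\subset Q_0\text{ of side }h.\tag{19}$$
Summing (19) over $Q$ proves the theorem.

Suppose first that $Q$ contains an active cube. Then (2) implies $\sup_Q|u|\ge c\varepsilon h^{-d/2}$. Since $H^k$ embeds compactly in the continuous functions, for every $\eta>0$ we have
$$\sup_Q|u|\le\eta h^{k-d/2}\|D^ku\|_{L^2(Q)}+C_\eta h^{-d}\|u\|_{L^1(Q)}.$$
Taking $\eta$ small and using (18) proves (19).

Suppose now that $Q$ contains no active cube. Fix a nonzero smooth $\psi\ge0$ supported in $(-\frac18,\frac18)^d$. Choose $t\in N^{-1}\mathbb Z\cap[h/8,h/4]$ and put
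$$w_Q(x)=\psi\Big(\frac{x-x_Q}h\Big)-\psi\Big(\frac{x-x_Q-te_i}h\Big).$$
This function is supported in $Q$ and has $\mu$-integral zero. All its real multiples are therefore inward, and Lemma 5(i) gives $\int\hat f\,\Delta^kw_Q=0$. Consequently,
$$ch^{d+1}\le\Big|\int w_Q\,\Delta^kf\Big|=\Big|\int u\,\Delta^kw_Q\Big|\le Ch^{-2k}\|u\|_{L^1(Q)},$$
which is (19). ∎

## 6. Complements and limits

**The logarithm for $q<q_*$ cannot be removed for this estimator.** Consider the periodic case of (A) and any class in Theorem 2. Take a dyadic $h\asymp\varepsilon^{2/(2s+d)}$ and $f=ch^s\sum_Qw_Q$. For small $c$, this function lies in $\mathcal F$ and satisfies $[f]\le(1-\theta)\varepsilon$. On the event (2) the zero function is then feasible, so $\hat f$ is constant and $\|\hat f-f\|_1\ge c'(\gamma^2/n)^{s/(2s+d)}$.

**Discontinuous signals.** Let $d=1$ and $r=2$, and let $f$ consist of $\mathcal N$ polynomial pieces of degree at most $2k$. Use (3) with $h$ the distance to the nearest breakpoint or endpoint, capped at $1/4$, and use Lemma 8 where that distance is below $1/n$. On the event (2) this gives the nearly parametric bound
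$$\|\hat f-f\|_2^2\le C\mathcal N\gamma^2(\log n)/n.$$

**What is not covered.** We do not treat overlapping systems of cubes for $d\ge2$, the penalty with $r=\infty$, or first-order total variation for $d\ge3$. The threshold must exceed the multiscale noise level by a fixed factor, although that factor may be arbitrarily close to one.
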